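\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PF}{\operatorname{PF}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\detid}{\operatorname{I}}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title[Arithmetic pseudo-Frobenius numbers and explicit Koszul cycles]{Arithmetic pseudo-Frobenius numbers and explicit Koszul cycles in numerical semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C40, Secondary 13F65, 13D02}
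\keywords{Numerical semigroup ring, pseudo-Frobenius number, determinantal ideal, Koszul cycle, Golod ring}

\begin{document}
\begin{abstract}
Let $H$ be a numerical semigroup of embedding dimension $n$. Kobayashi and Matsuoka proved that $k[H]$ is defined by the $2\times2$ minors of a $2\times n$ matrix of powers of the variables exactly when $k[[H]]$ is Golod and the pseudo-Frobenius numbers of $H$ form an arithmetic progression of length $n-1$. We give a short proof, in which the product of two explicit Koszul cycles and an induction on the degree replace the duality arguments. The same proof gives their stronger criterion on Koszul products. We also prove their theorem for $n=4$ by comparing factorizations, without the classification of Tor algebras.
\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$ and a numerical semigroup $H$ with minimal generators $a_1,\ldots,a_n$, where $n\ge3$. We work with the rings
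\[
S=k[X_1,\ldots,X_n],\qquad R=k[H]\subseteq k[t],\qquad \widehat R=k[[H]],
\]
where $\deg X_i=a_i$. The defining ideal $I_H$ is the kernel of the map $S\to R$ sending $X_i$ to $t^{a_i}$. The notation $\detid_2(M)$ stands for the ideal of $2\times2$ minors of a matrix $M$. The following conjecture predicts that a determinantal form of $I_H$ can be detected from the set of pseudo-Frobenius numbers
\[
\PF(H)=\{f\in\mathbb Z\setminus H\mid f+a_1,\ldots,f+a_n\in H\}.
\]

\begin{conjecture}[Cuong--Kien--Matsuoka--Truong]\label{conj:main}
Each of the three conditions below implies the other two.
\begin{enumerate}
\item[\textup{(MP)}] $I_H=\detid_2(M)$ for a $2\times n$ matrix $M$ over $S$ whose entries are homogeneous of positive degree.
\item[\textup{(PP)}] For a suitable numbering of the generators and suitable positive integers $\ell_i,m_i$,
\[
I_H=\detid_2\begin{pmatrix}
X_1^{\ell_1}&X_2^{\ell_2}&\cdots&X_n^{\ell_n}\\
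X_2^{m_2}&X_3^{m_3}&\cdots&X_1^{m_1}
\end{pmatrix}.
\]
\item[\textup{(AP)}] $\PF(H)=\{h+\alpha,h+2\alpha,\ldots,h+(n-1)\alpha\}$ for some integers $h$ and $\alpha>0$.
\end{enumerate}
\end{conjecture}

The conjecture is recorded in \cite{KM,KMO}. Condition (PP) is a special case of (MP), and (MP) implies (AP) by \cite[Theorem~3]{KM}, so the problem is to derive (PP) from (AP). This was done for several classes of semigroups in \cite{GKMT,KM,KMO,Takahashi}. Kien \cite[Theorem~3.7]{Kien} did it whenever $h$ has a unique factorization. Building on his result, Kobayashi and Matsuoka \cite{KoM} obtained the three theorems below, and our purpose is to give simpler proofs of them.

\begin{theorem}[{\cite{KoM}}]\label{thm:main}
Conditions \textup{(MP)} and \textup{(PP)} are equivalent. They hold if and only if \textup{(AP)} holds and $\widehat R$ is Golod.
\end{theorem}

Only a small part of the Golod property is needed to reach (PP).

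\begin{theorem}[{\cite{KoM}}]\label{thm:tor}
If \textup{(AP)} holds and $\Tor_1^S(R,k)\,\Tor_{n-2}^S(R,k)=0$, then \textup{(PP)} holds.
\end{theorem}

For four generators no homological hypothesis is needed. Murai and Takahashi \cite[Theorem~1.3]{MT} had earlier shown this when the Ap\'ery set of some generator has unique factorizations.

\begin{theorem}[{\cite{KoM}}]\label{thm:four}
Conjecture~\ref{conj:main} is true for $n=4$.
\end{theorem}

We keep the plan of \cite{KoM}, which is to show that $h$ has a unique factorization and to deduce (PP) from this. The arguments change in three places.

First, in passing from unique factorization to (PP), one has to show that the minors generate all of $I_H$. Kien does this by comparing canonical modules through the Eagon--Northcott resolution. The criterion \cite[Theorem~1.2]{MT} does it with a Gr\"obner basis and a socle computation. We use an induction that lowers the degree by $\alpha$.

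Second, the nonzero Koszul products in \cite{KoM} are obtained from Poincar\'e duality for Artinian Gorenstein quotients of $R$ and then transferred to $R$. We write down two cycles over $R$ and multiply them by the Leibniz rule.

Third, the proof of Theorem~\ref{thm:four} in \cite{KoM} combines those products with the classification of Tor algebras in projective dimension three, Herzog's type bound for three-generated semigroups, and a criterion involving two complete intersections. We use none of these. If $s$ and $s+\alpha$ belong to $H$ and involve only two generators, then cancelling their common part leaves a relation $\ell a_i+\alpha=ma_j$. For $n=4$ we find enough such relations to rule out a second factorization of $h$.

Section~\ref{sec:prelim} collects the known consequences of (MP) and (AP). Section~\ref{sec:unique} proves Kien's theorem. Theorems~\ref{thm:main} and~\ref{thm:tor} are proved in Section~\ref{sec:tor}. Theorem~\ref{thm:four} is proved in Section~\ref{sec:four}, which is independent of Section~\ref{sec:tor}. No result of \cite{Kien,KoM,MT} is assumed.

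\section{Preliminaries}\label{sec:prelim}

We use the following published facts. None of them is needed for Theorem~\ref{thm:tor} or for the implication (AP) $\Rightarrow$ (PP) in Theorem~\ref{thm:four}.
\begin{enumerate}
\item[(F1)] Condition (MP) implies condition (AP) \cite[Theorem~3]{KM}.
\item[(F2)] The $2\times2$ minors of a $2\times n$ matrix of indeterminates generate a perfect ideal of height $n-1$ with a linear resolution \cite{EN}.
\item[(F3)] If an ideal in a standard graded polynomial ring over $k$ is generated by quadrics and has a linear resolution, then the quotient ring, and hence its completion at the homogeneous maximal ideal, is Golod \cite[Theorem~4]{HRW}.
\item[(F4)] Let $(T,\m)$ be a Golod local ring. Products of Koszul homology classes of $T$ of positive homological degree vanish, and $T/(x)$ is Golod for every regular element $x\in\m\setminus\m^2$ \cite[Remark~5.2.1 and Proposition~5.2.4]{Avramov}.
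\end{enumerate}

The next proposition is proved by the usual specialization, as in \cite[Section~2]{KoM}.

\begin{proposition}\label{prop:golod}
Under \textup{(MP)}, the ring $\widehat R$ is Golod.
\end{proposition}

\begin{proof}
Let $M=(f_{ij})$ be as in (MP), and let $Y=(Y_{ij})$ be a $2\times n$ matrix of new variables. By (F2) and (F3), the ring $T=k[[X_1,\ldots,X_n,Y]]/\detid_2(Y)$ is Golod and Cohen--Macaulay of dimension $2n+1$. The $2n$ elements $Y_{ij}-f_{ij}$ cut $T$ down to the one-dimensional ring $\widehat R$, so they form a regular sequence. They are also part of a minimal generating set of the maximal ideal of $T$. Now apply (F4) repeatedly.
\end{proof}

A \emph{factorization} of $s\in H$ is a vector $u\in\mathbb Z_{\ge0}^n$ with $s=\sum_iu_ia_i$, and its \emph{support} is $\{i\mid u_i>0\}$. The notation $b\le_Hc$ means $c-b\in H$. Under (AP) we set $h^+=h+n\alpha$.

The following elementary lemma is known; see \cite[Lemma~2]{KM}, \cite[Lemma~3.3]{Kien}, and \cite[Lemmas~2.2 and~3.1(1)]{KoM}.

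\begin{lemma}\label{lem:basic}
Assume \textup{(AP)}, and let $s\in H$.
\begin{enumerate}
\item We have $s+\alpha\notin H\iff s\le_Hh$, and $s-\alpha\notin H\iff s\le_Hh^+$.
\item We have $\alpha\notin H$ and $h\in H$.
\item If $s+r\alpha\in H$ for some $1\le r\le n-1$, then $s+\alpha\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s\le_Hh$, then $s+\alpha\notin H$ because $h+\alpha\notin H$. Conversely, let $s+\alpha\notin H$. The largest element of $(s+\alpha+H)\setminus H$ is a pseudo-Frobenius number $h+j\alpha$. Then $s\le_Hh+(j-1)\alpha$. In particular $h+(j-1)\alpha\in H$, so $j=1$. Replacing $(h,\alpha)$ by $(h^+,-\alpha)$ in this argument gives the second equivalence.

(2) Since $h+\alpha\in\PF(H)$ and $h+2\alpha\notin H$, we have $\alpha\notin H$. Now take $s=0$ in (1).

(3) Otherwise $h-s\in H$ by (1), and adding $s+r\alpha$ puts $h+r\alpha$ in $H$.
\end{proof}

\section{Unique factorizations and determinantal ideals}\label{sec:unique}

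In the proof below, the construction of the cycle and the uniqueness of the monomial of degree $h^+$ follow Kien \cite[Theorem~3.7 and Corollary~3.8]{Kien}. The last two paragraphs replace his argument with canonical modules.

\begin{theorem}[Kien]\label{thm:unique}
If \textup{(AP)} holds and $h$ has a unique factorization, then \textup{(PP)} holds.
\end{theorem}

\begin{proof}
Write the factorization as $h=\sum_i(\ell_i-1)a_i$. Uniqueness gives $\ell_ia_i\not\le_Hh$, so $\ell_ia_i+\alpha\in H$ by Lemma~\ref{lem:basic}(1). Draw an edge from $i$ to $j$ whenever $\ell_ia_i+\alpha-a_j\in H$. An edge leaves every vertex, so there is a directed cycle. For any directed cycle $C$, with $i'$ denoting the successor of $i$ in $C$, we have
\[
h+|C|\alpha=\sum_{i\notin C}(\ell_i-1)a_i+\sum_{i\in C}(\ell_ia_i+\alpha-a_{i'})\in H.
\]
Hence $|C|=n$. There are no edges besides those of $C$, since any other edge would close a shorter cycle. After renumbering, and with indices modulo $n$, we therefore have
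\[
\ell_ia_i+\alpha=m_{i+1}a_{i+1}\qquad(1\le i\le n)
\]
for positive integers $m_i$. Put
\[
f_i=X_i^{\ell_i},\qquad g_i=X_{i+1}^{m_{i+1}},\qquad
J=(f_ig_j-f_jg_i\mid i<j)\subseteq I_H,\qquad W=\prod_iX_i^{m_i-1}.
\]
Adding the $n$ relations gives $\deg W=h^+$. A monomial divides $W$ exactly when no $g_i$ divides it. No $g_i$ divides a monomial of degree $h^+$, since replacing $g_i$ by $f_i$ would give a monomial of degree $h^+-\alpha\notin H$. Thus $W$ is the only monomial of its degree.

The syzygies of the regular sequence $f_1,\ldots,f_n$ are generated by the Koszul relations. Hence there is an $S$-linear map
\[
\theta:(f_1,\ldots,f_n)\longrightarrow S/J,\qquad \theta(f_i)=g_i.
\]
It vanishes on $J$, because $\theta(f_ig_j-f_jg_i)=g_ig_j-g_jg_i=0$.

The ideal $I_H$ is spanned by the differences $U-V$ of monomials of equal degree. We show that $U-V\in J$ by induction on this degree. If $U$ divides $W$, then $(W/U)V=W$, so $U=V$. The same holds if $V$ divides $W$. Otherwise $U=g_iU'$ and $V=g_jV'$ for some $i$ and $j$. The monomials $f_iU'$ and $f_jV'$ both have degree $\deg U-\alpha$, so $f_iU'-f_jV'\in J$ by induction. Applying $\theta$ gives $U-V\in J$.
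\end{proof}

\section{Koszul cycles and the Golod case}\label{sec:tor}

Let $K$ be the Koszul complex of $R$, that is, the exterior algebra over $R$ on $e_1,\ldots,e_n$ with $\deg e_i=a_i$ and $\partial e_i=t^{a_i}$. Its homology algebra is $A=\Tor^S(R,k)$. We regard $K$ as a subalgebra of $K\otimes_Rk[t,t^{-1}]$, where the elements $\eps_i=t^{-a_i}e_i$ satisfy $\partial\eps_i=1$.

Put $[n]=\{1,\ldots,n\}$ and $\sigma=\sum_ia_i$. For $\Lambda\subseteq[n]$, let $\eps_\Lambda$ be the product of the $\eps_i$ with $i\in\Lambda$, taken in increasing order. Then
\begin{equation}\label{eq:member}
t^s\eps_\Lambda\in K\quad\Longleftrightarrow\quad s-\sum_{i\in\Lambda}a_i\in H.
\end{equation}
For $i\in\Lambda$, applying $\partial$ to $\eps_i\eps_\Lambda=0$ gives
\begin{equation}\label{eq:cone}
\eps_i\,\partial\eps_\Lambda=\eps_\Lambda.
\end{equation}

\begin{proposition}\label{prop:product}
If \textup{(AP)} holds and $h$ has more than one factorization, then $A_1A_{n-2}\ne0$.
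\end{proposition}

\begin{proof}
Let $d$ be the smallest element of $H$ that satisfies $d\le_Hh$ and has more than one factorization. Distinct factorizations of $d$ have disjoint supports, since a common generator could be subtracted. Let $\Lambda$ be the support of one of them, and put $\Gamma=[n]\setminus\Lambda$. Choose $p\in\Lambda$, and choose $q\in\Gamma$ in the support of another factorization.

Let $i\in\Lambda$ and $j\in\Gamma$. No factorization of $d$ involves both $a_i$ and $a_j$, so $d-a_i-a_j\notin H$. Lemma~\ref{lem:basic}(1), applied to $s=h-d+a_i+a_j$, gives
\[
h+\alpha-d+a_i+a_j\in H.
\]
The product $(\partial\eps_\Lambda)(\partial\eps_\Gamma)$ is a signed sum of the $\eps_{[n]\setminus\{i,j\}}$ over these pairs $(i,j)$. By \eqref{eq:member}, the two cycles
\[
z=t^d(\eps_q-\eps_p),\qquad
w=t^{\sigma+h+\alpha-d}(\partial\eps_\Lambda)(\partial\eps_\Gamma)
\]
therefore lie in $K_1$ and $K_{n-2}$, respectively. By \eqref{eq:cone} and the Leibniz rule,
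\[
zw=t^{\sigma+h+\alpha}\bigl((-1)^{|\Lambda|-1}(\partial\eps_\Lambda)\eps_\Gamma-\eps_\Lambda\,\partial\eps_\Gamma\bigr)
=\pm t^{\sigma+h+\alpha}\,\partial\eps_{[n]}\ne0.
\]
Since $h+\alpha\notin H$, the module $K_n$ is zero in degree $\sigma+h+\alpha$. Hence $zw$ is not a boundary in $K$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tor}]
If (AP) holds and $A_1A_{n-2}=0$, then $h$ has a unique factorization by Proposition~\ref{prop:product}, and Theorem~\ref{thm:unique} gives (PP). This proves Theorem~\ref{thm:tor}.

The algebra $A$ is killed by the homogeneous maximal ideal of $R$, so it is also the Koszul homology algebra of $\widehat R$. If $\widehat R$ is Golod, then $A_1A_{n-2}=0$ by (F4), as $n\ge3$. Thus (AP) and the Golod property imply (PP). In turn (PP) implies (MP), which implies (AP) and the Golod property by (F1) and Proposition~\ref{prop:golod}.
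\end{proof}

\begin{remark}
In terms of the squarefree divisor complexes of \cite{BH}, the cycle $w$ is the join of the boundaries of the simplices $\Lambda$ and $\Gamma$. Detecting Koszul products by joins is a familiar technique for Stanley--Reisner rings; see, for example, \cite{Katthan}. The statement of Proposition~\ref{prop:product} also follows from \cite[Proposition~4.1]{KoM}, which is proved by duality.
\end{remark}

\section{The case of four generators}\label{sec:four}

In this section $n=4$ and (AP) holds. For $s\in H$, let
\[
\supp(s)=\{i\mid s-a_i\in H\}
\]
be the union of the supports of its factorizations. Call $p\in H$ \emph{reduced} if $p+\alpha\in H$ and the sets $\supp(p)$ and $\supp(p+\alpha)$ are disjoint. Both sets are then nonempty, because $0<\alpha\notin H$. If $s,s+\alpha\in H$, then subtracting common generators for as long as possible produces a reduced element $p$ with
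\begin{equation}\label{eq:reduce}
p\le_Hs,\qquad \supp(p)\subseteq\supp(s),\qquad \supp(p+\alpha)\subseteq\supp(s+\alpha).
\end{equation}
In particular, reduced elements exist.

Let $\ell_i$ and $m_i$ be the least positive integers with $\ell_ia_i+\alpha\in H$ and $m_ia_i-\alpha\in H$. We write $i\to j$, and speak of an \emph{arrow}, if some reduced $p$ has $\supp(p)=\{i\}$ and $\supp(p+\alpha)=\{j\}$. Then $p-a_i+\alpha\notin H$ and $p-a_j\notin H$, which force $p=\ell_ia_i$ and $p+\alpha=m_ja_j$. Thus $i\to j$ implies
\begin{equation}\label{eq:arrow}
\ell_ia_i+\alpha=m_ja_j,\qquad \supp(\ell_ia_i)=\{i\},\qquad \supp(m_ja_j)=\{j\}.
\end{equation}
In particular, at most one arrow leaves each index.

\begin{lemma}\label{lem:opposite}
We never have both $i\to j$ and $j\to i$.
\end{lemma}

\begin{proof}
Otherwise $2\alpha=(m_i-\ell_i)a_i+(m_j-\ell_j)a_j$, and we may assume that $m_j>\ell_j$. Then $(\ell_i-1)a_i+2\alpha\in H$. Lemma~\ref{lem:basic}(3) gives $(\ell_i-1)a_i+\alpha\in H$, that is, $i\in\supp(m_ja_j)$. This contradicts \eqref{eq:arrow}.
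\end{proof}

The next lemma is the source of all our arrows. Its first assertion is an analogue of \cite[Lemma~3.1(2)]{KoM}, with the pair $p,p+\alpha$ in place of a single element below both $h$ and $h^+$.

\begin{lemma}\label{lem:key}
Let $p$ be reduced, let $i\in\supp(p)$ and $j\in\supp(p+\alpha)$, and put
\[
y=h+\alpha-p+a_i+a_j.
\]
\begin{enumerate}
\item Both $y$ and $y+\alpha$ lie in $H$, and their supports contain neither $i$ nor $j$.
\item The two remaining indices are joined by an arrow $i'\to j'$, and $\ell_{i'}a_{i'}\le_Hy$.
\item The indices $i$ and $j$ are joined by an arrow, in one direction or the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $x=p-a_i$ and $x'=p+\alpha-a_j$ lie in $H$. Since $p$ is reduced, $x+\alpha\notin H$ and $x'-\alpha\notin H$. By Lemma~\ref{lem:basic}(1),
\[
y-\alpha=(h-x)+a_j\in H,\qquad y+2\alpha=(h^+-x')+a_i\in H.
\]
Two applications of Lemma~\ref{lem:basic}(3) give $y,y+\alpha\in H$. For $r=0,1$, neither of the sums
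\[
(y+r\alpha-a_j)+x=h+(r+1)\alpha,\qquad (y+r\alpha-a_i)+x'=h+(r+2)\alpha
\]
lies in $H$. Hence $i,j\notin\supp(y+r\alpha)$.

(2) Apply \eqref{eq:reduce} to $y$ to obtain a reduced $p'\le_Hy$. The supports of $p'$ and $p'+\alpha$ are disjoint nonempty subsets of the two-element set $\{1,2,3,4\}\setminus\{i,j\}$, so they are singletons.

(3) Apply (2) with $p'$ in place of $p$.
\end{proof}

\begin{proposition}\label{prop:four}
The element $h$ has a unique factorization.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key}, we may number the generators so that $1\to2$ and $3\to4$. Suppose that $u$ and $v$ are distinct factorizations of $h$. Lemma~\ref{lem:basic}(1) gives $u_i,v_i<\ell_i$ for all $i$. If $u_2=v_2$ and $u_4=v_4$, then $|u_1-v_1|a_1=|u_3-v_3|a_3>0$, so $3\in\supp(\ell_1a_1)$, contrary to \eqref{eq:arrow}. By symmetry we may therefore assume that $u_2<v_2$. Then $u_2+1<\ell_2$, that is,
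\begin{equation}\label{eq:out}
(u_2+1)a_2+\alpha\notin H.
\end{equation}
Apply Lemma~\ref{lem:key} to $p=\ell_1a_1$. The arrow in part (2) is $3\to4$ by Lemma~\ref{lem:opposite}, so
\begin{equation}\label{eq:first}
h+\alpha-(\ell_1-1)a_1+a_2=c_3a_3+c_4a_4
\end{equation}
for some integers $c_3\ge\ell_3$ and $c_4\ge0$. Substituting $h=\sum_iu_ia_i$, we get
\begin{equation}\label{eq:in}
(u_2+1)a_2+u_4a_4+\alpha=(\ell_1-1-u_1)a_1+(c_3-u_3)a_3+c_4a_4,
\end{equation}
where the coefficients on the right are nonnegative. By \eqref{eq:out}, this forces $c_4<u_4\le\ell_4-1$.

We claim that $4\to1$. Take the least $c\ge0$ for which $s=(u_2+1)a_2+ca_4$ satisfies $s+\alpha\in H$. By \eqref{eq:out} and \eqref{eq:in}, we have $1\le c\le u_4$. Minimality gives $4\notin\supp(s+\alpha)$. Since $s-a_2\le_Hh$, we also have $2\notin\supp(s+\alpha)$. Thus \eqref{eq:reduce} provides a reduced $p$ with $\supp(p+\alpha)\subseteq\{1,3\}$.

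Suppose that the claim is false. The arrows leaving $1$ and $3$ end at $2$ and $4$, so $2$ is the only index joined to $1$ by an arrow. By Lemma~\ref{lem:key}(2) and (3), every choice of $i\in\supp(p)$ and $j\in\supp(p+\alpha)$ then has $\{i,j\}=\{1,2\}$ or $\{i,j\}=\{3,4\}$. Each of $i$ and $j$ determines the other, so both supports are singletons. Hence $2\to1$ or $4\to3$, contrary to Lemma~\ref{lem:opposite}. This proves the claim.

We can now apply Lemma~\ref{lem:key}(1) to $p=\ell_4a_4$. The corresponding element $y$ satisfies
\begin{equation}\label{eq:second}
y+\alpha=h+2\alpha-(\ell_4-1)a_4+a_1=b_2a_2+b_3a_3
\end{equation}
for some integers $b_2,b_3\ge0$. Here $b_2<m_2$, since otherwise $y-\ell_1a_1=y+\alpha-m_2a_2\in H$, whereas $1\notin\supp(y)$. Subtracting \eqref{eq:first} from \eqref{eq:second} and using $\ell_1a_1+\alpha=m_2a_2$, we obtain
\[
(\ell_4-1-c_4)a_4+b_3a_3=(m_2-1-b_2)a_2+c_3a_3.
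\]
All coefficients are nonnegative, and that of $a_4$ is positive. If $b_3\ge c_3$, it follows that $4\in\supp(m_2a_2)$. If $b_3<c_3$, it follows that $3\in\supp(\ell_4a_4)$. Both conclusions contradict \eqref{eq:arrow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Proposition~\ref{prop:four} and Theorem~\ref{thm:unique} show that (AP) implies (PP). Condition (PP) is a special case of (MP), and (MP) implies (AP) by (F1).
\end{proof}

\begin{remark}
For arbitrary $n$, the proof of Lemma~\ref{lem:key}(1) shows that $y,y+\alpha,\ldots,y+(n-3)\alpha$ lie in $H$ and involve neither $a_i$ nor $a_j$. Part (2) needs at least two terms in this progression and only two remaining generators, which happens exactly when $n=4$. The argument therefore does not settle Conjecture~\ref{conj:main} for $n\ge5$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Avramov}
L.~L. Avramov, \emph{Infinite free resolutions}, Six Lectures on Commutative Algebra, Progr. Math., vol.~166, Birkh\"auser, Basel, 1998, pp.~1--118.

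\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Semigroup rings and simplicial complexes}, J. Pure Appl. Algebra \textbf{122} (1997), 185--208.

\bibitem{EN}
J.~A. Eagon and D.~G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.

\bibitem{GKMT}
S.~Goto, D.~V. Kien, N.~Matsuoka, and H.~L. Truong, \emph{Pseudo-Frobenius numbers versus defining ideals in numerical semigroup rings}, J. Algebra \textbf{508} (2018), 1--15.

\bibitem{HRW}
J.~Herzog, V.~Reiner, and V.~Welker, \emph{Componentwise linear ideals and Golod rings}, Michigan Math. J. \textbf{46} (1999), 211--223.

\bibitem{Katthan}
L.~Katth\"an, \emph{A non-Golod ring with a trivial product on its Koszul homology}, arXiv:1511.04883.

\bibitem{Kien}
D.~V. Kien, \emph{Arithmetic pseudo-Frobenius numbers and determinantal numerical semigroup rings}, arXiv:2609.39218.

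\bibitem{KM}
D.~V. Kien and N.~Matsuoka, \emph{Numerical semigroup rings of maximal embedding dimension with determinantal defining ideals}, Numerical Semigroups, Springer INdAM Ser., vol.~40, Springer, Cham, 2020, pp.~185--196.

\bibitem{KMO}
D.~V. Kien, N.~Matsuoka, and T.~Ozaki, \emph{Pseudo-Frobenius numbers and defining ideals in stretched numerical semigroup rings}, arXiv:2501.06415.

\bibitem{KoM}
T.~Kobayashi and N.~Matsuoka, \emph{Arithmetic pseudo-Frobenius numbers and Koszul homology in numerical semigroup rings}, arXiv:2611.39469.

\bibitem{MT}
S.~Murai and K.~Takahashi, \emph{A criterion for determinantal presentations of numerical semigroup rings}, arXiv:2609.18136.

\bibitem{Takahashi}
K.~Takahashi, \emph{Defining ideals of some numerical semigroup rings with arithmetic pseudo-Frobenius numbers}, arXiv:2512.14025.

\end{thebibliography}
\end{document}
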